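# Normal form for the modulational instability in systems with long time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic oscillations in feedback systems with a long delay τ often lose stability to slow modulations of their phase. Of the three generic destabilizations of long-delay systems, this is the one whose normal form has remained open. We derive it for periodic solutions of general vector delay equations, assuming neither a symmetry nor a small oscillation amplitude. It is a Korteweg–de Vries equation with weak Kuramoto–Sivashinsky terms, and all its coefficients can be read off the pseudo-continuous spectrum. We prove error estimates on times of order τ⁴ to τ⁵. We also prove that, generically, the instability is a torus bifurcation whose direction is decided for all large delays by one explicit number. The Stuart–Landau oscillator with delayed feedback is treated in closed form.

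## 1 Introduction

A feedback loop whose round trip is much longer than the response time of the system stores a whole waveform and reshapes it at every pass. Lasers with distant mirrors and optoelectronic oscillators are typical examples. Their standard model is the delay-differential system

$$x'(t)=F\big(x(t),x(t-\tau);p\big),\qquad x\in\mathbb R^d,\tag{1}$$

with $F\in C^\infty$, parameters $p$ and $\tau\gg1$. Since the experiments reported in [2], the position within a delay interval has been viewed as a pseudo-space, and the number of the interval as a pseudo-time.

The review by Yanchuk and Giacomelli [1] sorts the destabilizations of (1) into three classes: uniform, wave and modulational. For the first two, Ginzburg–Landau normal forms were derived in [3–5], with an error estimate for scalar equations in [6]. Recent formal developments can be found in [7,8]. The third class concerns periodic solutions, and finding its normal form is posed as an open problem in [1, Sec. 4.5].

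The linear theory of periodic solutions with long delay is due to Yanchuk and Perlikowski [9] and Sieber et al. [10], who set the modulational case aside as a degeneracy. For a fixed delay, periodic normal forms and formulas for their coefficients are now available [11,12]. They do not describe the limit $\tau\to\infty$, in which more and more Floquet exponents become critical. We are not aware of a rigorous nonlinear result on the modulational instability in this limit.

More is known for wave trains in spatially extended systems. There, a weakly dissipative Korteweg–de Vries (KdV) equation was derived formally at the Eckhaus boundary and used to decide the direction of the bifurcation [13,14]. That nonlinear phase coefficients are derivatives of linear ones is also a familiar principle [15,16]. For the complex Ginzburg–Landau equation, the Kuramoto–Sivashinsky (KS) approximation was justified in [17], and the KdV approximation for analytic data in [18]. These proofs do not apply to (1), which has no spatial variable and no parabolic structure.

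The results of this paper are the following.

1. The normal form of the modulational instability is the phase equation (8). Its coefficients are given by one eigenvalue of a delay-independent operator.
2. The normal form approximates true solutions of (1) over $\tau^3$ to $\tau^4$ round trips, accurately enough to resolve its weak dissipative terms (Theorem 1).
3. For all large delays, the sign of the number $L$ in (22) decides whether a stable torus is born at the instability (Theorem 2).

Section 2 describes the spectrum and lists the assumptions. The normal form is stated and derived in Sec. 3, and its error is estimated in Sec. 4. Section 5 is devoted to the torus bifurcation and Sec. 6 to an example. Open points are collected in Sec. 7.

## 2 Spectrum at the modulational instability

In this section, we express the linear theory of [10] through the operator that maps a perturbation to its image after one round trip.

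### 2.1 The round-trip operator

Let $S$ be a nonconstant $2\pi$-periodic solution of

$$\omega S'(\psi)=F\big(S(\psi),S(\psi-\theta);p\big),\qquad \omega>0 .\tag{2}$$

Then $S(\omega t)$ solves (1) for every delay with $\omega\tau-\theta\in2\pi\mathbb Z$. Let $A(\psi)$ and $B(\psi)$ be the derivatives of $F$ with respect to its first and second arguments along $S$. On $2\pi$-periodic $L^2$ functions we define the compact operator

$$K(\lambda)v=(\omega\partial_\psi+\lambda-A)^{-1}B\,v(\cdot-\theta).\tag{3}$$

Wherever this resolvent exists, $\lambda$ is a Floquet exponent exactly when

$$\Delta(\lambda)=1-e^{-\lambda\tau}K(\lambda)\tag{4}$$

has a kernel. The pseudo-continuous spectrum consists of the curves $\ln|\mu|$, where $\mu$ is an eigenvalue of $K(i\xi)$ and $|\xi|\le\omega/2$. Differentiating (2) gives $K(0)S'=S'$.

### 2.2 Main assumptions

We make three assumptions at a reference solution with data $(\omega_0,\theta_0,p_0)$.

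(i) There is no strong instability: the system $\omega v'=A(\psi)v$ is exponentially stable.

(ii) The eigenvalue $1$ of $K(0)$ is algebraically simple. All other eigenvalues of $K(0)$, and all eigenvalues of $K(i\xi)$ with $0<|\xi|\le\omega/2$, have modulus less than one.

Let $\ell$ be the left eigenvector of $K(0)$ with $\ell S'=1$. Linearizing (2) in $(S,\theta)$ and applying the resolvent gives the map

$$(v,\vartheta)\mapsto(1-K(0))v+\vartheta S',$$

which is invertible on $\{\ell v=0\}\times\mathbb R$. The implicit function theorem, with the usual bootstrap in regularity, yields a smooth family $S(\psi;\omega,p)$, $\theta=\Theta(\omega,p)$. Around any given member we fix the phase by requiring that $\ell S$ not change with $\omega$, and we write $S_1=\partial_\omega S$.

The eigenvalue $1$ continues to a simple eigenvalue $\mu(\lambda;\omega,p)$, with real coefficients in

$$\ln\mu=-c\lambda+D\lambda^2+\beta\lambda^3-\gamma\lambda^4+O(\lambda^5).\tag{5}$$

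Here $c$ is the drift, $D$ the phase diffusion and $\beta$ the dispersion. Since $\ln|\mu(i\xi)|=-D\xi^2-\gamma\xi^4+O(\xi^6)$, the modulational threshold is described by the last assumption.

(iii) At the reference solution, $D=0$ and $\gamma>0$.

Two more coefficients are obtained by differentiating along the family:

$$a=-\partial_\omega c,\qquad \kappa=\partial_\omega D.\tag{6}$$

None of these numbers depends on $\tau$. Below they are evaluated at the periodic solution under consideration. All constants are uniform for $(\omega,p)$ near $(\omega_0,p_0)$.

## 3 Multiple time-scale analysis and the normal form

We first state the approximation result. We then derive the phase equation to all orders and build approximate solutions from it.

### 3.1 The normal form

The small parameter and the rescaled distance to the threshold are

$$\varepsilon=\frac1{\tau+c},\qquad\delta=\frac{D}{\varepsilon^2}.\tag{7}$$

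In the pseudo-space $X=\varepsilon t$ and the pseudo-time $T=\varepsilon^4t$, the normal form reads

$$\boxed{\;\Phi_T=\beta\Phi_{XXX}+\frac a2\Phi_X^2+\varepsilon\big(\delta\Phi_{XX}-\gamma\Phi_{XXXX}+\kappa\Phi_X\Phi_{XX}\big)\;}\tag{8}$$

with the boundary condition $\Phi(X+1,T)=\Phi(X,T)$.

**Theorem 1.** *Assume (i)–(iii). Fix $\delta_0,T_0>0$, an integer $m\ge9$ and constants $M_1,M_2,\dots$. There are a neighborhood $\mathcal U$ of $(\omega_0,p_0)$ and constants $C,\tau_0$ with the following property.*

*Let $(\omega,p)\in\mathcal U$ and $\tau\ge\tau_0$ satisfy $\omega\tau-\Theta(\omega,p)\in2\pi\mathbb Z$ and $|\delta|\le\delta_0$. Let $\varepsilon\le\rho\le1$, and let $\Phi$ be a smooth solution of (8) for $0\le T\le T_0/\rho$ with $|\partial_X^k\Phi|\le M_k\rho$ for all $k\ge1$. Put $t_1=T_0/(\rho\varepsilon^4)$.*

*Then there is a function $x_a$ on $[0,t_1]$, constructed below, such that every solution of (1) whose initial history satisfies $|x-x_a|\le\varepsilon^m$ on $[0,\tau]$ exists up to $t_1$. On $[0,t_1]$ it satisfies $|x-x_a|\le C\varepsilon^{m-9/2}$ and*

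$$\big|x(t)-S(\psi)-\varepsilon^2\Phi_X S_1(\psi)\big|\le C\varepsilon^3,\qquad\psi=\omega t+\varepsilon\Phi,\tag{9}$$

*where $\Phi$ and $\Phi_X$ are evaluated at $(\varepsilon t,\varepsilon^4t)$.*

The bracket in (8) contributes to the phase at order $\varepsilon^2$, so it is resolved by (9). The amplitude $\rho$ interpolates between two regimes.

- For $\rho=1$, the local frequency $u=\Phi_X$ follows to leading order the KdV equation $u_T=\beta u_{XXX}+auu_X$, on times $t\sim\tau^4$.
- For $\rho=\varepsilon$, the theorem reaches $t\sim\tau^5$, the time scale on which the instability grows. If also $\beta=O(\varepsilon)$, then $\Phi/\varepsilon$ follows the KS equation with dispersion $\beta/\varepsilon$ in the time $\varepsilon T$.

Solutions with the required bounds are plentiful. The standard energy estimate gives

$$\tfrac{d}{dT}\|u\|_{H^l}\le C_l\big(\varepsilon+\|u\|_{C^1}+\varepsilon\|u\|_\infty^2\big)\|u\|_{H^l}.$$

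Hence the initial value $\rho\Phi^0$, with any smooth periodic $\Phi^0$, is admissible for some $T_0>0$ independent of $\varepsilon$ and $\rho$.

### 3.2 The phase equation to all orders

Write the time as $\sigma+n\tau$ and treat the round-trip number $n$ as continuous. We look for $x=U(\psi;q_0,q_1,\dots)$, where the phase $\psi(\sigma,n)$ obeys

$$\psi_\sigma=\omega+q_0,\qquad\psi_n=\theta+P(q_0,q_1,\dots),\qquad q_k=\partial_\sigma^kq_0 .$$

Give the symbol $q_k$ the weight $k+2$, and let $\partial$ be the derivation with $\partial q_k=q_{k+1}$. Then differentiation in $n$ acts as $\theta\partial_\psi+E$, where

$$E=P\,\partial_\psi+\sum_k(\partial^{k+1}P)\frac{\partial}{\partial q_k}.$$

If $P$ has no constant term, $E$ raises the weight by at least one. So $e^{-E}$ is well defined on formal series, and (1) becomes

$$\big((\omega+q_0)\partial_\psi+\partial\big)U=F\big(U,(e^{-E}U)(\psi-\theta);p\big).\tag{10}$$

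**Lemma 1.** *Equation (10) has a unique formal solution $U=S+\sum_{j\ge2}U_j$, $P=\sum_{j\ge2}P_j$ with $\ell U_j=0$. Here $P_j$ and $U_j$ are polynomials of weight $j$, with real and smooth periodic coefficients respectively. Moreover, $U_2=q_0S_1$ and*

$$P=-cq_0+Dq_1+\beta q_2+\frac a2q_0^2-\gamma q_3+\kappa q_0q_1+(\text{weight}\ge6).\tag{11}$$

*Proof.* At weight $j$, equation (10) reads

$$(\omega\partial_\psi-A)U_j-BU_j(\cdot-\theta)+P_j\,BS'(\cdot-\theta)=f_j,$$

where $f_j$ depends only on $U_i,P_i$ with $i<j$. After applying $(\omega\partial_\psi-A)^{-1}$, the left side becomes $(1-K(0))U_j+P_jS'$. By (ii), this determines $U_j$ and $P_j$.

To identify the coefficients, first set $q_k=0$ for $k\ge1$. Then (10) is (2) with frequency $\omega+q_0$ and lag $\theta+P$. So $U$ and $\theta+P$ reduce to the Taylor series of $S(\cdot;\omega+q_0,p)$ and $\Theta(\omega+q_0,p)$.

Next, linearize (10) at this state along the phase perturbation $e^{\lambda\sigma+\Lambda n}$, where $\Lambda=\sum_k\lambda^{k+1}\partial P/\partial q_k$. The function

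$$v=\partial_\psi U+\sum_k\lambda^{k+1}\partial U/\partial q_k$$

then satisfies $K(\lambda)v=e^\Lambda v$, with $K$ taken at the frequency $\omega+q_0$. A simple eigenvalue has a unique perturbation series. Hence $\Lambda=\ln\mu(\lambda;\omega+q_0,p)$ as formal series in $\lambda$ and $q_0$. In particular, $\partial_\omega\Theta=-c$.

The monomials of weight at most five are $q_0,q_1,q_2,q_3,q_0^2,q_0q_1$, and this identity fixes all their coefficients. Comparison with (5) and (6) gives (11). ∎

### 3.3 Drift and boundary conditions

Let $U^J$ and $P^J$ be the truncations at weight $J\ge5$. For a function $\Phi$ that is $1$-periodic in $X$, set

$$\psi=\omega\sigma+\theta n+\varepsilon\Phi(X,T),\qquad X=\varepsilon(\sigma-cn),\qquad T=\varepsilon^4(\sigma+n\tau).\tag{12}$$

Then $q_k=\varepsilon^{k+2}(\partial_X+\varepsilon^3\partial_T)^{k+1}\Phi$. We define $\tilde x(\sigma,n)=U^J(\psi;q)$ and $x_a(t)=\tilde x(t,0)$.

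The shift $(\sigma,n)\to(\sigma+\tau,n-1)$ leaves $T$ unchanged, raises $X$ by one and raises $\psi$ by a multiple of $2\pi$. Therefore

$$x_a(t-\tau)=\tilde x(t,-1)$$

holds exactly. This is the reason for including the drift in $\varepsilon$.

Differentiating (12) gives $\psi_n=\theta-cq_0+\varepsilon^4\Phi_T=\theta+P^J+\varepsilon^4R[\Phi]$, where

$$R[\Phi]=\Phi_T-\varepsilon^{-4}(P^J+cq_0)=\Phi_T-\mathcal N(\Phi)-\varepsilon^2\mathcal G(\Phi).\tag{13}$$

Here $\mathcal N$ is the right side of (8). By (11), $\mathcal G$ is a polynomial in the derivatives of $\Phi$, with bounded coefficients and no constant term.

**Lemma 2.** *If the derivatives of $\Phi$ are bounded uniformly in $\varepsilon$, then for some $l=l(J)$*

$$x_a'(t)-F\big(x_a(t),x_a(t-\tau);p\big)=O\big(\varepsilon^J+\|R[\Phi]\|_{C^l}\big).\tag{14}$$

*Proof.* Along (12), a monomial of weight $j$ is $O(\varepsilon^j)$. The $\sigma$-derivative of $\tilde x$ is exactly the left side of (10) for $U^J$.

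Freeze the term $\theta n$ in $\psi$ at $n=-1$. The $j$-th $n$-derivative of $U^J$ is then $E^jU^J+O(\|R\|_{C^l})$, with $E$ built from $P^J$. Also $E^{J+1}U^J=O(\varepsilon^{J+1})$. Taylor's formula on $-1\le n\le0$ therefore gives $\tilde x(t,-1)=(e^{-E}U^J)(\psi-\theta)$, with the series cut at weight $J$, up to the error in (14). After expanding $F$, all terms of weight at most $J$ cancel by Lemma 1. ∎

### 3.4 Higher-order corrections

Let $\Phi$ be as in Theorem 1. In this subsection, all $O$-symbols hold with any fixed number of derivatives. By (8), the $T$-derivatives of $\Phi$ are also $O(\rho)$, so $R[\Phi]=O(\rho\varepsilon^2)$.

Suppose that $\tilde\Phi=\Phi+O(\varepsilon^2)$ has $R[\tilde\Phi]=O(\rho\varepsilon^k)$ for some $k\ge2$. Solve

$$\Psi_T=\mathcal N'(\Phi)\Psi-R[\tilde\Phi],\qquad\Psi(\cdot,0)=0 .$$

In the $H^l$ energy estimate, the dispersive term drops out and $a\Phi_X\Psi_X$ contributes $O(\rho)$ to the growth rate. The bracket contributes $O(\varepsilon)$, because $\gamma>0$. Thus

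$$\tfrac d{dT}\|\Psi\|_{H^l}\le C\rho\|\Psi\|_{H^l}+C\rho\varepsilon^k,$$

and $\Psi=O(\varepsilon^k)$ for $T\le T_0/\rho$. By (13), $R[\tilde\Phi+\Psi]=O(\varepsilon^{k+2})=O(\rho\varepsilon^{k+1})$.

After finitely many steps we obtain $\Phi_a=\Phi+O(\varepsilon^2)$ with $R[\Phi_a]=O(\varepsilon^J)$. We take $J=m+2$ and build $x_a$ from $\Phi_a$. It solves (1) on $[\tau,t_1]$ up to $O(\varepsilon^J)$, and it satisfies (9).

## 4 Error estimate

The modulation changes the linearization by $O(\rho\varepsilon^2)$, while we must follow about $1/(\rho\varepsilon^3)$ round trips. A direct Gronwall argument would therefore lose a factor $e^{C/\varepsilon}$. We show that the growth per round trip is in fact only $O(\rho\varepsilon^3)$. The argument is in the spirit of the Lax–Nirenberg theorem for difference schemes [19].

**Lemma 3.** *Let $A_a,B_a$ be the derivatives of $F$ along $x_a$. If $v=0$ on $[0,\tau]$ and*

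$$v'=A_av+B_av(t-\tau)+f,\tag{15}$$

*then $\|v\|_{H^1(\tau,t)}\le C\varepsilon^{-4}\|f\|_{L^2(\tau,t)}$ for all $t\le t_1$.*

The proof occupies Secs. 4.1 and 4.2.

### 4.1 The phase as time variable

Put $\varphi(t)=\varepsilon\Phi_a(\varepsilon t,\varepsilon^4t)$ and $q=\varphi'$. Then $q=O(\rho\varepsilon^2)$ and $q'=O(\rho\varepsilon^3)$. Since $\varepsilon\tau=1-\varepsilon c$ and $\Phi_a$ is periodic,

$$\varphi(t)-\varphi(t-\tau)=-cq(t)+O(\rho\varepsilon^3),\qquad q(t)-q(t-\tau)=O(\rho\varepsilon^3).$$

Introduce the time $s=t+\varphi(t)/\omega$. The delayed time becomes $s-\tau-\zeta(s)$, with $\zeta=-cq/\omega+O(\rho\varepsilon^3)$ and $\zeta'=O(\rho\varepsilon^3)$. Up to $O(\rho\varepsilon^3)$,

$$x_a(t)=(S+qS_1)(\omega s),\qquad x_a(t-\tau)=(S+qS_1+cqS')(\omega s-\theta).$$

To first order in $q$, these are the values for the periodic solution with frequency $\omega+q$. With $V(s)=v(t)$ and $(\Sigma_\zeta V)(s)=V(s-\tau-\zeta(s))$, equation (15) becomes

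$$V'=\tilde AV+\tilde B\,\Sigma_\zeta V+\tilde f,\tag{16}$$

where

$$\tilde A=A+qA_1+O(\rho\varepsilon^3),\qquad\tilde B=B+qB_1+O(\rho\varepsilon^3).$$

The periodic matrices $A,B,A_1,B_1$ are evaluated at $\omega s$. Here $A_1,B_1$ are the $q$-derivatives, at $q=0$, of $\omega/(\omega+q)$ times the two Jacobians along the profile with frequency $\omega+q$.

We extend $q$ and $\zeta$ to the whole line by constants, and the remainders and $\tilde f$ by zero. By (i), $G=(\partial_s-A)^{-1}$ and $\tilde G=(\partial_s-\tilde A)^{-1}$ are bounded causal operators on $L^2(\mathbb R)$. Set

$$\mathcal K=GB\Sigma_0,\qquad\tilde{\mathcal K}=\tilde G\tilde B\Sigma_\zeta .$$

We claim that, in a norm uniformly equivalent to the $L^2$ norm,

$$\|\tilde{\mathcal K}\|\le1+C\rho\varepsilon^3.\tag{17}$$

This implies Lemma 3. Indeed, $V=\sum_n\tilde{\mathcal K}^n\tilde G\tilde f$, and each factor $\tilde{\mathcal K}$ delays the support by at least $\tau-1$. So at most $C/(\rho\varepsilon^3)\le C\varepsilon^{-4}$ terms contribute up to $t_1$, and each is bounded by $C\|f\|$. The derivative of $V$ is then bounded by (16).

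### 4.2 Growth per round trip

*Step 1: splitting of the modes.* In the Bloch representation

$$V(s)=\int_{-\omega/2}^{\omega/2}e^{i\xi s}\hat V(\xi,\omega s)\,d\xi,$$

the operator $\mathcal K$ acts as $e^{-i\xi\tau}K(i\xi)$. Fix a small $\xi_0>0$. For $|\xi|\le2\xi_0$, choose smooth right and left eigenvectors $e(\xi)$, $\ell(\xi)$ for $\mu(i\xi)$, with $\ell(\xi)e(\xi)=1$, $e(0)=S'$ and $e(-\xi)=\overline{e(\xi)}$.

Let $u=\Pi V$ be the scalar function with Fourier transform $\mathbf 1_{|\xi|\le\xi_0}\,\ell(\xi)\hat V(\xi)$. Let $\mathcal Iu$ have Bloch transform $\hat u(\xi)e(\xi)$. Then $V=\mathcal Iu+W$ with $\Pi W=0$, and $\mathcal K$ preserves this splitting.

By (ii) and compactness of the $\xi$-range, $\|\mathcal K^nW\|\le Cr_0^n\|W\|$ with some $r_0<1$, uniformly on a small $\mathcal U$. Choose $r_0<r<1$. We use the norm whose square is

$$\|u\|^2+\sum_{n\ge0}r^{-2n}\|\mathcal K^nW\|^2 .$$

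In this norm, $\mathcal K$ contracts the $W$-component by the factor $r$.

*Step 2: the perturbation.* We have

$$\tilde{\mathcal K}-\mathcal K=G(\tilde A-A)\tilde{\mathcal K}+G(\tilde B-B)\Sigma_\zeta+GB(\Sigma_\zeta-\Sigma_0).\tag{18}$$

The first two terms are $O(\rho\varepsilon^2)$ on $L^2$. So is the third, by duality: $(GB)^*$ maps $L^2$ to $H^1$, and $(\Sigma_\zeta-\Sigma_0)^*$ maps $H^1$ to $L^2$ with norm $O(\|\zeta\|_{W^{1,\infty}})$.

For $V\in H^2$ we may also expand the shift, which gives

$$(\tilde{\mathcal K}-\mathcal K)V=G(q\,\mathcal MV)+O\big(\rho\varepsilon^3\|V\|_{H^2}\big),\tag{19}$$

where

$$\mathcal MV=A_1\mathcal KV+B_1\Sigma_0V+\frac c\omega B\Sigma_0V'.$$

This applies to $V=\mathcal Iu$, since $\|\mathcal Iu\|_{H^2}\le C\|u\|$.

*Step 3: the critical block.* Write $\Pi G=\mathbf 1_{|\xi|\le\xi_0}\mathcal Q$. Here $\mathcal Q$ has the symbol $\chi(\xi)\ell(\xi)(\omega\partial_\psi+i\xi-A)^{-1}$, and $\chi$ is a smooth cutoff equal to one on $[-\xi_0,\xi_0]$ and supported in $(-2\xi_0,2\xi_0)$. The symbol is smooth and compactly supported in $\xi$, so the integral kernel of $\mathcal Q$ decays rapidly away from the diagonal. Schur's test gives

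$$\|\mathcal Qq-q\mathcal Q\|\le C\|q'\|_\infty\le C\rho\varepsilon^3 .$$

The operator $\mathcal Q\mathcal M\mathcal I$ is a Fourier multiplier. We write its symbol as $h(\xi)e^{-i\xi\tau}\mu(i\xi)$, where $h$ is smooth, independent of $\tau$, and satisfies $h(-\xi)=\overline{h(\xi)}$. With $u_1=\Pi\mathcal K\mathcal Iu$, formula (19) yields

$$\|\Pi\tilde{\mathcal K}\mathcal Iu\|\le\|u_1+q\,h(-i\partial_s)u_1\|+C\rho\varepsilon^3\|u\|.\tag{20}$$

The essential point is that $h(0)=0$. Indeed, for every constant $q$, the derivative of the profile with frequency $\omega+q$ solves the corresponding linearized equation. Differentiating this identity at $q=0$ gives

$$(\omega\partial_\psi-A)(1-K(0))S_1'=A_1S'+B_1S'(\cdot-\theta)+cBS''(\cdot-\theta).$$

The right side is $\mathcal MS'$. Applying $\ell(\omega\partial_\psi-A)^{-1}$ annihilates the left side, so $h(0)=0$.

Consequently, $h(\xi)=ih_0\xi+O(\xi^2)$ with real $h_0$. The first-order term is nearly skew-symmetric:

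$$2\operatorname{Re}\langle u_1,qu_1'\rangle=-\int q'|u_1|^2\,ds=O(\rho\varepsilon^3)\|u\|^2 .$$

It follows that

$$\|u_1+q\,h(-i\partial_s)u_1\|^2\le\|u_1\|^2+C\rho\varepsilon^3\|u\|^2+C\rho\varepsilon^2\|u\|\,\|u''\| .$$

On the other hand, (5), (iii) and $|D|\le\delta_0\varepsilon^2$ imply $|\mu(i\xi)|^2\le1+C\varepsilon^4-c_1\xi^4$ for $|\xi|\le\xi_0$, with $c_1>0$. Hence

$$\|u_1\|^2\le(1+C\varepsilon^4)\|u\|^2-c_1\|u''\|^2 .\tag{21}$$

By Young's inequality, the last term of (21) absorbs the mixed term above at the cost of $C\rho^2\varepsilon^4\|u\|^2$. Since $\varepsilon\le\rho\le1$, we obtain $\|\Pi\tilde{\mathcal K}\mathcal I\|\le1+C\rho\varepsilon^3$.

*Step 4: the full operator.* The norm of $\tilde{\mathcal K}$ is at most that of the matrix

$$\begin{pmatrix}1+C\rho\varepsilon^3&C\rho\varepsilon^2\\ C\rho\varepsilon^2&r+C\rho\varepsilon^2\end{pmatrix}.$$

Because $r<1$, the off-diagonal entries raise the largest eigenvalue only by $O(\rho^2\varepsilon^4)$. This proves (17) and Lemma 3. ∎

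### 4.3 The nonlinear estimate

Let $v=x-x_a$. Define $v_0=v$ on $[0,\tau]$ and $v_0(t)=v(\tau)e^{\tau-t}$ for $t\ge\tau$. Then $w=v-v_0$ vanishes on $[0,\tau]$ and solves (15).

The forcing has three parts. The terms linear in $v_0$ have $L^2$ norm $O(\varepsilon^{m-1/2})$. The residual (14) has the same bound, because $J=m+2$ and $t_1\le T_0\varepsilon^{-5}$. The remaining terms are quadratic in $v$ and its delayed value.

By Lemma 3 and the embedding $H^1\subset L^\infty$, the quantity $y(t)=\|w\|_{H^1(\tau,t)}$ satisfies

$$y\le C\varepsilon^{-4}\big(\varepsilon^{m-1/2}+y^2\big)$$

as long as $y\le1$. It is continuous and starts at zero. For $m\ge9$ we have $\varepsilon^{-4}\varepsilon^{m-9/2}\to0$, so $y\le2C\varepsilon^{m-9/2}$ up to $t_1$. Together with Sec. 3.4, this proves Theorem 1. ∎

## 5 Torus bifurcation at the threshold

In this section, we show that the normal form also decides whether the instability saturates near the threshold. Let $p$ be scalar. For each large $\tau$, choose an integer $N$ with $|\omega_0\tau-\theta_0-2\pi N|\le\pi$. The equation $\omega\tau=\Theta(\omega,p)+2\pi N$ defines a branch of periodic solutions, along which $\omega-\omega_0$ and $d\omega/dp$ are $O(1/\tau)$.

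**Theorem 2.** *Assume (i)–(iii), and suppose that $\beta$, $\partial_pD$ and*

$$L=a\,(2\gamma a+3\beta\kappa)\tag{22}$$

*are nonzero at the reference solution. Then, for every sufficiently large $\tau$, the branch changes stability in a nondegenerate Neimark–Sacker bifurcation at some $p_\tau=p_0+O(1/\tau)$, where $D=-4\pi^2\gamma\varepsilon^2+O(\varepsilon^3)$.*

*The critical exponents are $\pm i\nu$ with $\nu=2\pi\varepsilon+O(\varepsilon^4)$. In the normalization of Sec. 5.2, the first Lyapunov coefficient is*

$$\operatorname{Re}g=-\frac{2\pi^2L}{3\beta^2}\,\varepsilon^5+O(\varepsilon^6).$$

*If $L>0$, an attracting invariant two-torus branches off on the side where the periodic solution is unstable. If $L<0$, the bifurcation is subcritical and the torus is unstable.*

### 5.1 The critical exponents

The operator $K(\lambda)$ is bounded for $\operatorname{Re}\lambda\ge0$. So any exponent there, taken with $|\operatorname{Im}\lambda|\le\omega/2$, has $\operatorname{Re}\lambda=O(1/\tau)$. By (ii), for large $\tau$ and $p=p_0+O(1/\tau)$, it lies in a small disc around zero and solves

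$$\lambda\tau-\ln\mu(\lambda)=2\pi ij,\qquad j\in\mathbb Z .$$

In this disc there is at most one root $\lambda_j$ for each $j$. It is algebraically simple, since $\tau-\mu'/\mu\ne0$.

Put $H(\xi)=\ln|\mu(i\xi)|$. From $\tau\operatorname{Re}\lambda_j=H(\operatorname{Im}\lambda_j)+O(|\operatorname{Re}\lambda_j|)$ we see that $\operatorname{Re}\lambda_j$ has the sign of $H(\operatorname{Im}\lambda_j)$. The even function $H(\xi)/\xi^2=-D-\gamma\xi^2+O(\xi^4)$ decreases in $|\xi|$ near zero.

Along the branch, $D=O(1/\tau)$ at $p_0$ and $dD/dp=\partial_pD+O(\varepsilon)$. Hence there is $p_\tau=p_0+O(1/\tau)$ at which $\lambda_1=i\nu$, and (5) gives the stated values of $\nu$ and $D$. At this point, all exponents other than $0$ and $\pm i\nu$ have negative real part.

Differentiating the equation for $\lambda_1$ gives

$$\frac{d}{dp}\operatorname{Re}\lambda_1=-4\pi^2\varepsilon^3\big(\partial_pD+O(\varepsilon)\big)\ne0 .$$

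There is no strong resonance, because $0<\nu\ll\omega$.

### 5.2 The Lyapunov coefficient

Under these spectral conditions, the periodic solution has a three-dimensional center manifold [11]. By [11, Theorem 24], as restated in [12, Sec. 2], it has coordinates $(\vartheta,z)$ in which

$$\vartheta'=\omega+w|z|^2+O(|z|^4),\qquad z'=i\nu z+gz|z|^2+O(|z|^4).\tag{23}$$

Given transversality, the Neimark–Sacker theorem [20], applied to a smooth iterate of the Poincaré map, produces the torus. The bifurcation is supercritical for $\operatorname{Re}g<0$ and subcritical for $\operatorname{Re}g>0$. It remains to compute $g$.

On the center manifold, $x=S(\vartheta)+\sum Y_{jl}(\vartheta)z^j\bar z^l+O(|z|^4)$, with $1\le j+l\le3$. Going back by $\tau$ replaces $\vartheta$ by $\vartheta-\theta-\tau w|z|^2$ and $z$ by $e^{-i\nu\tau}z(1-\tau g|z|^2)$, up to $O(|z|^4)$. Substituting into (1) gives

$$\begin{aligned}\Delta(i\nu)Y_{10}&=0,&\Delta(0)Y_{11}+w\,\Delta'(0)S'&=f_{11},\\ \Delta(2i\nu)Y_{20}&=f_{20},&\Delta(i\nu)Y_{21}+g\,\Delta'(i\nu)Y_{10}&=f_{21}.\end{aligned}\tag{24}$$

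The terms $f_{20}$ and $f_{11}$ depend on $Y_{10}$, and $f_{21}$ depends on $Y_{10},Y_{20},Y_{11},w$. All three are polynomial maps on $H^1$ with coefficients $O(\tau)$.

We scale $z$ so that $\ell Y_{10}=\varepsilon$. The value of $\ell Y_{11}$ can be prescribed by a change $\vartheta\to\vartheta+\text{const}\,|z|^2$, which does not affect $g$.

The triangular system (24) amplifies errors by at most a fixed power of $\tau$, for three reasons.

- The operators $\Delta(0)$ and $\Delta(i\nu)$ are uniformly invertible off their kernels.
- Projected on the critical eigenvector, $\Delta'$ equals $\tau-\mu'/\mu=\tau+O(1)$.
- The only small eigenvalue of $\Delta(2i\nu)$ is $1-\mu(2i\nu)/\mu(i\nu)^2=6i\beta\nu^3+O(\varepsilon^4)$, and $\beta\ne0$.

It therefore suffices to solve (24) up to a high power of $\varepsilon$, and the phase equation provides such a solution. Put $k=2\pi$ and insert into (13) the Ansatz

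$$\Phi=\Phi_0(T)+\big(Ze^{ikX}+h_2Z^2e^{2ikX}+h_3Z^3e^{3ikX}+\text{c.c.}\big),$$

$$\Phi_0'=W|Z|^2,\qquad Z'=\Lambda Z+\Gamma Z|Z|^2,\qquad\Lambda=(i\nu-ik\varepsilon)/\varepsilon^4 .$$

The terms linear in $Z$ cancel up to $O(\varepsilon^{J-3})$, because the linear part of $P^J$ is a Taylor polynomial of $\ln\mu$.

The linear rates of (8) are

$$\Lambda_j=-i\beta(jk)^3-\varepsilon\big(\delta(jk)^2+\gamma(jk)^4\big),$$

and $\Lambda=\Lambda_1+O(\varepsilon^2)$. The quadratic and cubic terms give linear equations for $h_2,W,h_3,\Gamma$ in turn. Up to $O(\varepsilon^2)$, their leading coefficients are $2\Lambda_1-\Lambda_2$, $1$, $3\Lambda_1-\Lambda_3$ and $1$. These are bounded away from zero, since $j\Lambda_1-\Lambda_j=i(j^3-j)\beta k^3+O(\varepsilon)$. So the four numbers are bounded, and they agree up to $O(\varepsilon^2)$ with those computed from (8) alone.

Now set $\vartheta=\omega t+\varepsilon\Phi_0$ and $z=Ze^{ik\varepsilon t}$. These variables obey (23) without remainders, with $\varepsilon^5W$ and $\varepsilon^4\Gamma$ in place of $w$ and $g$. The approximation $x_a$ is a smooth function of $(\vartheta,z)$, and its coefficient of $z$ satisfies the normalization above.

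By Lemma 2, the residual of $x_a$ is $O(\varepsilon^{J-3}+|z|^4)$, and its fourth $z$-derivatives are bounded. Restricting to $|z|\le\varepsilon^{(J-3)/4}$ shows that its Taylor coefficients up to order three are $O(\varepsilon^{(J-3)/4})$. Thus (24) holds to this accuracy. For large $J$ we conclude that $g=\varepsilon^4\Gamma+O(\varepsilon^6)$.

Finally, the nonlinearity of (8) is $\frac12(a+\varepsilon\kappa\partial_X)\Phi_X^2$. The first and second harmonics of $\Phi_X^2$ are $4k^2h_2Z|Z|^2$ and $-k^2Z^2$. Using $\delta=-\gamma k^2+O(\varepsilon)$, we find

$$\Gamma=-\frac{k^4(a+i\varepsilon\kappa k)(a+2i\varepsilon\kappa k)}{6i\beta k^3+12\varepsilon\gamma k^4}+O(\varepsilon^2).\tag{25}$$

Its real part is $-\varepsilon k^2L/(6\beta^2)+O(\varepsilon^2)$. This proves Theorem 2. ∎

## 6 Eckhaus instability of the Stuart–Landau oscillator

In this section, we verify the assumptions and compute all coefficients for

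$$x'=(\alpha+i\Omega)x-(1+ib)|x|^2x+x(t-\tau),\qquad x\in\mathbb C.\tag{26}$$

For zero shear $b$, this is the model of the Eckhaus instability studied in [5] and [1].

The waves $x=\sqrt{r/2}\,e^{i\omega t}$ satisfy

$$r=2(\alpha+\cos\theta),\qquad\omega=\Omega-br/2-\sin\theta .$$

Put $\eta=\cos\theta-b\sin\theta$ and $Q=(1+b^2)\sin^2\theta$, so that $d\omega/d\theta=-\eta$. We consider waves with $\omega>0$, $\cos\theta>0$, $\sin\theta\ne0$ and $\eta>0$.

In the co-rotating frame, $K(\lambda)$ splits into $2\times2$ blocks, one for each Fourier mode. Up to a phase factor and a shift of $\lambda$ by a multiple of $i\omega$, their eigenvalues $\mu$ are given by

$$\lambda^2+(r+2w\cos\theta)\lambda+w^2+r\eta w=0,\qquad w=1-1/\mu .\tag{27}$$

Expanding the root through $\lambda=w=0$ gives

$$c=\frac1\eta,\qquad D=\frac1{\eta^2}\Big(\frac12-\frac{Q}{r\eta}\Big).$$

The threshold is therefore $r\eta=2Q$. There, with $h=b\sin\theta/r$,

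$$\begin{aligned}\beta&=-\frac{1+3h}{3\eta^3},&\gamma&=\frac1{\eta^4}\Big(\frac14+\frac{3h}2+2h^2+\frac{\eta}{4r}\Big),\\ a&=\frac{\sin\theta+b\cos\theta}{\eta^3},&\kappa&=\frac1{2\eta^3}\Big(2\cot\theta+\frac{2\sin\theta}r+\frac{\sin\theta+b\cos\theta}\eta\Big).\end{aligned}\tag{28}$$

Since $\eta/(4r)=Q/(2r^2)\ge h^2/2$, we have $\gamma\eta^4\ge\frac14+\frac32h+\frac52h^2>0$. This is (iii). Setting $w=1$ in (27) gives a polynomial with positive coefficients, which proves (i).

For (ii), suppose that $|\mu|=1$ and $\lambda=i\xi$. Put $y=\operatorname{Re}w\in[0,2]$, so that $(\operatorname{Im}w)^2=y(2-y)$. Eliminating $\xi$ from the real and imaginary parts of (27) gives, at the threshold,

$$y^2\big[r^3\eta^5\gamma+(r\cos\theta+2b^2\sin^2\theta)\,y+y^2\big]=0 .$$

Hence $w=0$ and $\xi=0$. The eigenvalues tend to zero as $|\xi|\to\infty$, so they stay inside the unit disc for all $\xi\ne0$. At $\xi=0$ they are $1$ and $1/(1+r\eta)$. This proves (ii).

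We take $p=\Omega$, for which $\partial_pD=-\kappa$. Three cases show the possible behaviors.

- For $b=0$, formulas (28) give $\beta\ne0$, $\kappa\ne0$ and
$$L=-\frac5{4\cos^8\theta}.$$
So at every point of this Eckhaus boundary, the bifurcation is subcritical for all sufficiently large delays.
- For $b=-1$ and $\tan\theta=2$, we have $h=-3/8$, and $a,\beta,\gamma,\kappa$ are all positive. Thus $L>0$, and shear makes the instability saturate in stable modulated waves.
- For $b=-1$ and $\tan\theta=3$, we have $\beta=0$ and $a\ne0$. Near this point, Theorem 1 gives the KS equation on times of order $\tau^5$.

## 7 Conclusions and perspectives

The modulational instability of long-delay systems has the normal form (8). It applies to vector systems and to periodic solutions of any shape, and only linear data along the family of periodic solutions are needed to write it down. The dynamics is dispersive at leading order, so the direction of the bifurcation is set by the weak dissipative terms, through the number $L$.

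Some questions remain open. Theorem 1 concerns an open but polynomially small set of histories around the modulated states. We have not shown that these states attract general nearby histories.

For $\rho=1$, the dissipative terms need a time of order $\tau^5$ to change the amplitude appreciably, which is longer than the range of Theorem 1. Theorem 2 covers all times, but only in a neighborhood of the threshold whose size we have not estimated. It would be of interest to follow the torus from there to the finite-amplitude cnoidal waves described in [14]. Another natural step is to treat several hierarchical delays, for which we expect phase equations in more than one pseudo-spatial dimension.
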